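\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Bs}{B_{\bot}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The ADI iteration for dissipative Lyapunov equations\\ attains the best low-rank approximation error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
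The \emph{alternating direction implicit} (ADI) iteration for Lyapunov equations is known to be $\Htwo$ pseudo-optimal, that is, optimal among reduced models with prescribed poles.
Here it is compared with \emph{all} approximations of the same rank.
For a dissipative system matrix, $k$ steps with suitable shifts (and tangential directions, if there are several inputs) are shown to attain exactly the spectral-norm error of the best rank-$k$ approximation.
An exact formula for the smallest error is also given for arbitrary stable systems.
In the trace norm, which corresponds to the $\Htwo$ error, the best shifts lose at most the factor $k+1$, and this factor is sharp.
For symmetric and, more generally, sectorial matrices, the loss is bounded independently of $k$, of the dimension, of the number of inputs and of the condition number.
This holds with one set of shifts for all unitarily invariant norms.
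\end{abstract}

\section{Introduction}
Consider the Lyapunov equation
\begin{equation}\label{eq:lyap}
	APE^T + EPA^T + BB^T = 0,
\end{equation}
where $A,E\in\R^{n\times n}$, $E$ is nonsingular and $B\in\R^{n\times m}$.
It belongs to the dynamical system
\begin{equation}\label{eq:sys}
	E\dot x(t) = Ax(t)+Bu(t), \qquad y(t)=Cx(t),
\end{equation}
with transfer function $G(s)=C(sE-A)^{-1}B$.
If this system is asymptotically stable, $P\ge0$ is its controllability Gramian.
For large $n$, only a low-rank approximation $\Ph\approx P$ can be computed, and the low-rank ADI iteration \cite{LiWhite} is a standard way to do so; see \cite{Simoncini} for a recent survey.

Wolf and Panzer \cite{WP} proved that the ADI iteration is a Petrov--Galerkin projection onto a rational Krylov subspace, for any choice of shifts.
They also proved that the projected system has the smallest $\Htwo$ error among all reduced models with the same pole structure.
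Their result has been extended to tangential directions \cite{WPL}, and the projection viewpoint has recently been extended to shifts anywhere in the complex plane \cite{Zulfiqar}.
This \emph{pseudo-optimality} holds for good and bad shifts alike, so it does not tell how small the error can be made.

The natural benchmark is the truncated eigenvalue decomposition of $P$.
Every ADI error bound yields an upper bound on the eigenvalues of $P$ \cite{Penzl,BT}, although the usual bounds of this kind can be very pessimistic \cite{BES}.
The converse would be a bound on the ADI error in terms of the eigenvalues of $P$.
Flagg and Gugercin \cite{FG} observed in experiments that well-chosen shifts often come close to the best rank-$k$ error, and Benner and Breiten \cite{BB} proved local optimality in an energy norm for symmetric systems.
To our knowledge, a global comparison has not been given.

We provide this comparison.
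In the spectral norm, pseudo-optimality improves to exact optimality among all matrices of rank $k$.
In the $\Htwo$ sense it improves to quasi-optimality, with a sharp factor for dissipative systems and with a factor independent of the order for sectorial ones.

\section{Preliminaries and problem formulation}
The ADI iteration for $(E,A,B)$ coincides with the one for $(I,E^{-1}A,E^{-1}B)$, and it commutes with state transformations.
We therefore take $E=I$ and assume throughout that all eigenvalues of $A$ have negative real part.
We write $\lambda_1(\cdot)\ge\lambda_2(\cdot)\ge\dots$ for real eigenvalues, set $\lambda_j(\cdot)=0$ for $j>n$, and abbreviate $\lambda_j:=\lambda_j(P)$.
Inequalities between matrices refer to semi-definiteness.

For $0\le\theta\le\pi/2$, we call $A$ \emph{$\theta$-sectorial} if every nonzero value $-x^*Ax$, $x\in\mathbb{C}^n$, has its argument in $[-\theta,\theta]$.
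The case $\theta=0$ means $A=A^T$.
The case $\theta=\pi/2$ means $A+A^T\le0$, and $A$ is then called \emph{dissipative}.
Every $A$ with $A+A^T<0$ is $\theta$-sectorial for some $\theta<\pi/2$.
If $E$ is symmetric positive definite, then $E^{-1/2}AE^{-1/2}$ is $\theta$-sectorial whenever $A$ is.
Our results then apply to \eqref{eq:lyap} with $P$ and $\Ph$ replaced by $E^{1/2}PE^{1/2}$ and $E^{1/2}\Ph E^{1/2}$.

\subsection{Tangential ADI iteration}
Given shifts $\sigma_i$ with $\re\sigma_i>0$ and unit vectors $b_i\in\mathbb{C}^m$, set $\alpha_i=\sqrt{2\re\sigma_i}$, $B_0=B$ and
\begin{equation}\label{eq:ADI}
	z_i=\alpha_i(A-\sigma_iI)^{-1}B_{i-1}b_i,\qquad B_i=B_{i-1}+\alpha_iz_ib_i^*,\qquad i=1,\dots,q.
\end{equation}
The approximation is $\Ph=\sum_i z_iz_i^*$, see \cite{WPL}.
For $m=1$ this is the ordinary low-rank ADI iteration.

As in \cite{WP,WPL}, we describe the iteration by a Sylvester equation.
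An \emph{ADI triple of order $q$} consists of real matrices $Z\in\R^{n\times q}$, $S\in\R^{q\times q}$ and $L\in\R^{m\times q}$ such that the eigenvalues of $S$ have positive real part and
\begin{equation}\label{eq:triple}
	AZ-ZS=BL,\qquad S+S^T=L^TL.
\end{equation}
Let $\cP_k$ be the set of all matrices $ZZ^T$ from triples of order $0\le q\le k$.
To a triple we attach
\[
	A_q:=-S^T,\qquad B_q:=-L^T,\qquad \Bs:=B+ZL^T.
\]
Parts (i)--(iii) of the following lemma restate facts from \cite{WP,WPL}.

\begin{lemma}\label{lem:basic}
Let $(Z,S,L)$ be an ADI triple of order $q$, and let $X=P-ZZ^T$.
\begin{enumerate}
\item[(i)] $ZZ^T$ results from $q$ steps of \eqref{eq:ADI}, with the eigenvalues of $S$ as shifts.
\item[(ii)] $AZ-ZA_q=\Bs L$ and $AX+XA^T+\Bs\Bs^T=0$. In particular, $0\le X\le P$.
\item[(iii)] If $\tau>0$, $b\in\R^m$ is a unit vector and $z=\sqrt{2\tau}(A-\tau I)^{-1}\Bs b$, then $ZZ^T+zz^T\in\cP_{q+1}$.
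\item[(iv)] Each set $\cP_k$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A unitary change of basis makes $S$ upper triangular with diagonal entries $\sigma_i$, and it preserves $ZZ^*$.
Let $l_i$ be the columns of the transformed $L$.
From $S+S^*=L^*L$ we get $l_i=\alpha_ib_i$ with $\|b_i\|=1$, and $S_{ji}=l_j^*l_i$ for $j<i$.
Column $i$ of the Sylvester equation now reads $(A-\sigma_iI)z_i=(B+\sum_{j<i}z_jl_j^*)l_i$, which is \eqref{eq:ADI}.

(ii) The first identity follows from $S=A_q+L^TL$. The second follows from
\[
	AZZ^T+ZZ^TA^T+BB^T=Z(S+S^T)Z^T+BLZ^T+ZL^TB^T+BB^T=\Bs\Bs^T.
\]

(iii) With $l=\sqrt{2\tau}\,b$, the matrices $[Z,z]$, $\left[\begin{smallmatrix}S&L^Tl\\0&\tau\end{smallmatrix}\right]$ and $[L,l]$ satisfy \eqref{eq:triple}.

(iv) See Appendix~\ref{ap:compact}.
\end{proof}

Thus the elements of $\cP_k$ are real ADI approximations whose shifts are closed under conjugation.
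Reading the proof of (i) backwards, every run of \eqref{eq:ADI} satisfies the complex version of \eqref{eq:triple}.
Its residual is therefore positive semi-definite, whether or not the run is real.

\subsection{$\Htwo$ pseudo-optimality}
For a real stable model $G_r(s)=C_r(sI-A_r)^{-1}B_r$, define
\[
	\mathcal{E}(G_r):=\int_0^\infty\big(Ce^{At}B-C_re^{A_rt}B_r\big)\big(Ce^{At}B-C_re^{A_rt}B_r\big)^Tdt.
\]
Then $\trace\mathcal{E}(G_r)=\|G-G_r\|_{\Htwo}^2$, and $\|\mathcal{E}(G_r)\|_2$ is the squared energy-to-peak gain of $G-G_r$.
We use pseudo-optimality \cite{WP} in the following matrix form.

\begin{lemma}\label{lem:pseudo}
The model $G_q(s)=CZ(sI-A_q)^{-1}B_q$ of an ADI triple satisfies $\mathcal{E}(G_q)=C(P-ZZ^T)C^T$.
For every real stable $G_r$ of order at most $k$, there is a $\Ph\in\cP_k$ with $C(P-\Ph)C^T\le\mathcal{E}(G_r)$.
\end{lemma}
\begin{proof}
Choose a controllable realization of $G_r$ with Gramian $I$, and set $S=-A_r^T$ and $L=-B_r^T$.
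Then $Z=\int_0^\infty e^{At}BB_r^Te^{A_r^Tt}dt$ completes an ADI triple, and every triple arises in this way.
Expanding the integral gives $\mathcal{E}(G_r)=C(P-ZZ^T)C^T+(CZ-C_r)(CZ-C_r)^T$.
\end{proof}

\subsection{Contributions of this work}
By the Eckart--Young--Mirsky theorem, the best rank-$k$ approximation of $P$ in any unitarily invariant norm leaves an error with eigenvalues $\lambda_{k+1},\lambda_{k+2},\dots$.
We address the following question:

\emph{Can $k$ steps of the ADI iteration be as accurate as the best approximation of rank $k$, and if not, how much is lost?}

The table lists the worst-case ratio between the smallest ADI error and the best rank-$k$ error.
All entries hold for every $k\ge1$, with the worst case taken over all $n$, $m$ and $B$.
\begin{center}
\begin{tabular}{l|c|c}
class of $A$ & spectral norm & trace norm\\\hline
stable & $\infty$ & $\infty$\\
dissipative & $1$ & $k+1$\\
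$\theta$-sectorial, $\theta<\pi/2$ & $1$ & at most $\min\{k+1,\,4400/\cos^3\theta\}$\\
symmetric & $1$ & at most $\min\{k+1,\,550\}$
\end{tabular}
\end{center}

The tool behind all upper bounds is Theorem~\ref{thm:dom}, which has classical relatives.
Grigoriadis \cite{Grigoriadis} described the achievable $\Htwo$ and energy-to-peak errors by matrix inequalities with a rank constraint, and Theorem~\ref{thm:dom} may be viewed as a constructive ADI version of his conditions.
The spectral-norm result is of Adamyan--Arov--Krein type \cite{AAK}.
It is closest to the generalization by Treil and Volberg \cite{TV}, when ADI is read as a restriction of the reachability operator \cite{ORW}.
Our inertia argument is in the spirit of Glover \cite{Glover}.
What we add is the resulting optimality of ADI with explicit shifts, the sharp factor $k+1$, and the order-independent bound of Theorem~\ref{thm:sector}.
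The last result is the deepest one and needs a separate localization argument.

\section{Analysis of the ADI iteration with optimal shifts}

\subsection{Error bounds that the ADI iteration can meet}
By Lemma~\ref{lem:basic}, the error of every $\Ph\in\cP_k$ lies in the convex cone
\[
	\cC:=\{X=X^T\in\R^{n\times n}: AX+XA^T\le0\}.
\]
All elements of $\cC$ are positive semi-definite.
The next theorem shows that, within this cone, rank is the only obstruction to meeting a prescribed error bound.

\begin{theorem}\label{thm:dom}
Let $X\in\cC$. There is a $\Ph\in\cP_k$ with $P-\Ph\le X$ if and only if $P-X$ has at most $k$ positive eigenvalues.
If $P-X$ is nonsingular with exactly $q$ positive eigenvalues, then
\begin{equation}\label{eq:Ahat}
	\widehat A:=A+BB^T(P-X)^{-1}
\end{equation}
has exactly $q$ eigenvalues in the open right half-plane.
These are the shifts of a $\Ph\in\cP_q$ with $P-\Ph\le X$.
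\end{theorem}
\begin{proof}
The condition is necessary because $P-X\le\Ph$ and $\Ph$ has rank at most $k$.

For the converse, first let $M:=X-P$ be nonsingular with $q$ negative eigenvalues, and put $D:=-(AX+XA^T)\ge0$.
Since $AM+MA^T=BB^T-D$ and $\widehat A=A-BB^TM^{-1}$,
\begin{equation}\label{eq:inertia}
	\widehat AM+M\widehat A^T=-(BB^T+D).
\end{equation}
Suppose that $y^*\widehat A=\ii\omega y^*$ with real $\omega$.
Then \eqref{eq:inertia} gives $y^*B=0$, hence $y^*A=\ii\omega y^*$, and so $y=0$.
Thus $\widehat A$ has no imaginary eigenvalues.

By \eqref{eq:inertia}, $M^{-1}\widehat A+\widehat A^TM^{-1}\le0$.
The quadratic form of $M^{-1}$ is therefore nonpositive on the antistable invariant subspace of $\widehat A$ and nonnegative on the stable one.
These subspaces consequently have dimensions at most $q$ and $n-q$, and so exactly $q$ and $n-q$.

Let $Z$ be a real basis of the antistable subspace, with $\widehat AZ=ZS$, and put $L:=B^TM^{-1}Z$.
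Then $AZ-ZS=BL$.
The pair $(S,L)$ is observable, because $Sx=\mu x$ and $Lx=0$ imply $AZx=\mu Zx$ with $\re\mu>0$, and hence $x=0$.
The solution $\Xi$ of $S^T\Xi+\Xi S=L^TL$ is thus positive definite.
Replacing $Z$ by $Z\Xi^{-1/2}$, we may assume $\Xi=I$, so that $(Z,S,L)$ is an ADI triple.

For $\Upsilon:=-Z^TM^{-1}Z$, equation \eqref{eq:inertia} yields
\[
	S^T(\Upsilon-I)+(\Upsilon-I)S=Z^TM^{-1}DM^{-1}Z\ge0,
\]
and therefore $\Upsilon\ge I$.
Now consider $\left[\begin{smallmatrix}M&Z\\Z^T&-\Upsilon\end{smallmatrix}\right]$.
The Schur complement of $M$ is zero, so this matrix has exactly $q$ negative eigenvalues.
The block $-\Upsilon$ already has $q$ negative eigenvalues, so its Schur complement $M+Z\Upsilon^{-1}Z^T$ is positive semi-definite.
Hence $M+ZZ^T\ge0$, which means $P-ZZ^T\le X$.

In the general case, let $X_0>0$ solve $AX_0+X_0A^T=-I$.
For all small $\varepsilon>0$, the matrix $P-X-\varepsilon X_0$ is nonsingular and has at most $k$ positive eigenvalues.
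This gives $\Ph_\varepsilon\in\cP_k$ with $P-\Ph_\varepsilon\le X+\varepsilon X_0$, and Lemma~\ref{lem:basic}(iv) lets us pass to the limit.
\end{proof}

\subsection{Optimality in the spectral norm}

\begin{theorem}\label{thm:spec}
If $A$ is dissipative, then for every $B$ and $k$
\begin{equation}\label{eq:EY}
	\min_{\Ph\in\cP_k}\|P-\Ph\|_2=\lambda_{k+1}=\min_{\operatorname{rank}Y\le k}\|P-Y\|_2.
\end{equation}
For an arbitrary stable $A$ and any output matrix $C$,
\begin{equation}\label{eq:general}
	\min_{\Ph\in\cP_k}\|C(P-\Ph)C^T\|_2=\inf\big\{\lambda_{k+1}(PQ):\ Q>0,\ Q\ge C^TC,\ A^TQ+QA\le0\big\}.
\end{equation}
\end{theorem}
\begin{proof}
If $A$ is dissipative, then $X=\lambda_{k+1}I$ lies in $\cC$, and $P-X$ has at most $k$ positive eigenvalues.
Theorem~\ref{thm:dom} gives $0\le P-\Ph\le\lambda_{k+1}I$.
No matrix of rank at most $k$ does better, which proves \eqref{eq:EY}.

For an admissible $Q$ in \eqref{eq:general}, apply Theorem~\ref{thm:dom} to $X=\lambda_{k+1}(PQ)\,Q^{-1}\in\cC$.
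Since $CQ^{-1}C^T\le I$, this proves ``$\le$''.
Conversely, take $\Ph\in\cP_k$ and $\gamma>\|C(P-\Ph)C^T\|_2$.
With $X_0$ as above and small $\varepsilon>0$, the matrix $X=P-\Ph+\varepsilon X_0\in\cC$ is positive definite and satisfies $CXC^T\le\gamma I$.
Hence $Q=\gamma X^{-1}$ is admissible.
Moreover, $P-\gamma Q^{-1}\le\Ph$ has at most $k$ positive eigenvalues, so $\lambda_{k+1}(PQ)\le\gamma$.
\end{proof}

\begin{rem}
For dissipative $A$ and $\lambda_{k+1}<\gamma<\lambda_k$, the error bound $\gamma$ is met with the $k$ unstable eigenvalues of $A+BB^T(P-\gamma I)^{-1}$ as shifts.
By Lemma~\ref{lem:pseudo}, the number \eqref{eq:general} is also the smallest squared energy-to-peak error of \emph{any} real stable model of order at most $k$, and an ADI model attains it.
\end{rem}

\begin{rem}
For $m>1$, the block iteration of \cite{WP} with the same shifts also has error at most $\lambda_{k+1}$, but it uses up to $km$ columns.
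Indeed, \eqref{eq:triple} and its complex version give $Z=-\int_0^\infty e^{At}BLe^{-St}dt$, and the columns of $Le^{-St}$ are orthonormal in $L^2(0,\infty)$.
Thus $ZZ^*$ increases with the span of these columns \cite{ORW}.
For the block iteration, this span consists of all $\mathbb{C}^m$-valued solutions of $\prod_i(\frac{d}{dt}+\sigma_i)u=0$, so it contains the span for any tangential run with these shifts.
\end{rem}

\subsection{The sharp factor for the $\Htwo$ error}
One would like \eqref{eq:EY} to hold in the trace norm too, at least up to a universal constant.
This is false, and the loss can be determined exactly.
Let $\|\cdot\|_{S_p}$ denote the Schatten $p$-norm.

\begin{theorem}\label{thm:schatten}
Let $A$ be dissipative. Every minimizer $\Ph$ in \eqref{eq:EY} satisfies
\begin{equation}\label{eq:schatten}
	\|P-\Ph\|_{S_p}^p\le k\lambda_{k+1}^p+\sum_{j>k}\lambda_j^p\le(k+1)\sum_{j>k}\lambda_j^p,\qquad 1\le p<\infty.
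\end{equation}
For no $k$ and $p$ can the factor $k+1$ be lowered by another choice of shifts, even if $m=1$.
\end{theorem}

Sharpness follows from a family of examples that also shows the role of our hypotheses.

\begin{lemma}\label{lem:example}
Let $k\ge1$, $n=k+1$ and $\rho>0$. Let $N$ be the nilpotent matrix with $Ne_i=e_{i+1}$ for $i<n$ and $Ne_n=0$, and let
\[
	A=-(I+\rho N)(I-\rho N)^{-1}.
\]
Then $A$ is stable, and it is $\theta$-sectorial if $\rho=\tan(\theta/2)\le1$.
For every $\varepsilon>0$ there is a $B\in\R^{n\times1}$ with $\lambda_{k+1}>0$ such that every run of at most $k$ ADI steps satisfies
\[
	\trace(P-\Ph)\ge(1-\varepsilon)\,\lambda_{k+1}\sum_{j=0}^k\rho^{2j}.
\]
\end{lemma}
\begin{proof}
The matrix $A$ is lower triangular with diagonal entries $-1$, and its eigenvectors are the multiples of $e_n$.
For $x=(I-\rho N)y$ we have
\[
	-x^*Ax=\|y\|^2-\rho^2\|Ny\|^2+2\ii\rho\im(y^*Ny).
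\]
The real part is at least $(1-\rho^2)\|y\|^2$, and the imaginary part has modulus at most $2\rho\|y\|^2$.
This proves the statement on the sector.

For $\delta\ne0$, put $\ell=\sqrt2e_1+\delta e_n$, and let $Q$ solve $A^TQ+QA+\ell\ell^T=0$.
Since $\ell^Te_n\ne0$, we have $Q>0$.
Since $A^Te_1=-e_1$, we have $\nu:=\|Q-e_1e_1^T\|_2\to0$ as $\delta\to0$.
Choose $B=Q^{-1}\ell$.
Then $P=Q^{-1}$, and $\lambda_{k+1}=1/\|Q\|_2\to1$.

Let $X=P-\Ph$ be the error of a run, real or complex. Its residual is positive semi-definite, so $X\ge0$ and
\[
	0\le-(AX+XA^T)=2(I-\rho N)^{-1}(X-\rho^2NXN^T)(I-\rho N)^{-T}.
\]
Hence $X_{i+1,i+1}\ge\rho^2X_{ii}$, and $\trace X\ge sX_{11}$ with $s=\sum_{j=0}^k\rho^{2j}$.
As $\Ph$ is singular, $Xy=Py$ for some $y\ne0$, so $QX$ has the eigenvalue $1$.
Its other eigenvalues are nonnegative.
Therefore
\[
	1\le\trace(QX)\le X_{11}+\nu\trace X\le(s^{-1}+\nu)\trace X,
\]
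and the claim follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
From $P-\Ph\le P$ and $P-\Ph\le\lambda_{k+1}I$ we get $\lambda_j(P-\Ph)\le\min\{\lambda_j,\lambda_{k+1}\}$, which gives \eqref{eq:schatten}.
For $k\ge1$, take $\rho=1$ in Lemma~\ref{lem:example}. By H\"older's inequality,
\[
	\|P-\Ph\|_{S_p}^p\ge(k+1)^{1-p}\big(\trace(P-\Ph)\big)^p\ge(1-\varepsilon)^p(k+1)\lambda_{k+1}^p,
\]
while $\sum_{j>k}\lambda_j^p=\lambda_{k+1}^p$. The case $k=0$ is trivial.
\end{proof}

\begin{rem}
In Lemma~\ref{lem:example}, $\|P-\Ph\|_2\ge\trace(P-\Ph)/(k+1)$.
Hence \eqref{eq:EY} fails for every $\rho>1$, and the ratio of the two errors is unbounded as $\rho\to\infty$.
Dissipativity therefore cannot be dropped from \eqref{eq:EY}.
\end{rem}

\begin{rem}
The factor $k+1$ is familiar from column subset selection \cite{DRVW}.
Additional steps reduce it: \eqref{eq:schatten} with $k+r$ in place of $k$ gives a $\Ph\in\cP_{k+r}$ with $\trace(P-\Ph)\le(1+\frac{k}{r+1})\sum_{j>k}\lambda_j$.
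\end{rem}

\subsection{An order-independent factor for sectorial systems}
The examples that make $k+1$ sharp have $\theta=\pi/2$.
For $\theta<\pi/2$, define
\[
	\kappa:=\int_\R\frac{e^{2\theta|\omega|}}{\cosh(\pi\omega)}\,d\omega.
\]
Then $\kappa=1$ for $\theta=0$.
In general $1\le\kappa\le2/\cos\theta$, because $\int_\R\cosh(2\theta\omega)\sech(\pi\omega)\,d\omega=1/\cos\theta$.

\begin{theorem}\label{thm:sector}
Let $A$ be $\theta$-sectorial with $\theta<\pi/2$, and let $\Ph$ minimize $\trace(P-\Ph)$ over $\cP_k$. Then
\begin{equation}\label{eq:trace}
	\trace(P-\Ph)\le550\,\kappa^3\sum_{j>k}\lambda_j,
\end{equation}
and the same $\Ph$ satisfies, for every unitarily invariant norm $\|\cdot\|$,
\begin{equation}\label{eq:ui}
	\|P-\Ph\|\le1100\,\kappa^4\min_{\operatorname{rank}Y\le k}\|P-Y\|.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{ap:sector}.
It shows that giving up one of $k+1$ optimal steps increases the trace error by at most a constant multiple of $\lambda_{k+1}$.

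\begin{corollary}\label{cor:H2}
Let $A$ be $\theta$-sectorial, and let $c=\min\{k+1,550\kappa^3\}$, where $c=k+1$ if $\theta=\pi/2$.
There is an ADI triple of order $q\le k$ whose model satisfies, for every output matrix $C$,
\[
	\|G-G_q\|_{\Htwo}^2\le c\,\|C\|_2^2\sum_{j>k}\lambda_j.
\]
For $C=I$, every real stable model $G_r$ of order at most $k$ has $\|G-G_r\|_{\Htwo}^2\ge\sum_{j>k}\lambda_j$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:pseudo} with \eqref{eq:schatten}, \eqref{eq:trace} and the Eckart--Young--Mirsky theorem.
\end{proof}

\begin{rem}
The factor in \eqref{eq:trace} has to grow as $\theta\to\pi/2$.
By Lemma~\ref{lem:example}, any factor valid for all $k$ is at least $\sum_{j\ge0}\tan^{2j}(\theta/2)=\frac12(1+1/\cos\theta)$.
\end{rem}

\section{Conclusions}
With optimal shifts and directions, the ADI iteration attains the best rank-$k$ error in the spectral norm for every dissipative Lyapunov equation.
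In the trace norm it loses at most the factor $k+1$, which is sharp.
For sectorial matrices, the $\Htwo$-optimal shifts for the output $C=I$ are quasi-optimal in all unitarily invariant norms, with a factor that depends only on the sector.

Two points are not settled.
The constants in Theorem~\ref{thm:sector} are not optimized, and we have only shown that the best order-independent factor in \eqref{eq:trace} grows at least like $1/\cos\theta$ and at most like $1/\cos^3\theta$.
Furthermore, the optimal shifts depend on $P$.
The results describe what shift selection can achieve, but they do not provide a cheap selection algorithm.

\appendix
\section{Proof of Lemma~\ref{lem:basic}(iv)}\label{ap:compact}
Put $F=(I-S)(I+S)^{-1}$ and $H=\sqrt2L(I+S)^{-1}$.
Under this substitution, ADI triples correspond exactly to the real solutions of
\begin{equation}\label{eq:cayley}
	(A-I)Z+(A+I)ZF=\sqrt2BH,\qquad F^TF+H^TH=I
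\end{equation}
for which $F$ has spectral radius less than one.
The matrices $F$ and $H$ are contractions, and $ZZ^T\le P$.
Every sequence of triples of order at most $k$ therefore has a subsequence of fixed order along which $(Z,F,H)$ converges to a solution of \eqref{eq:cayley}.

Suppose that $Fx=\mu x$ with $|\mu|=1$ in the limit.
Then $Hx=0$ and $((1+\mu)A-(1-\mu)I)Zx=0$.
As $A$ has no imaginary eigenvalues, $Zx=0$.
As $F$ is a contraction, $F^Tx=\bar\mu x$.
The span of all such $x$ is thus closed under conjugation, reduces $F$, and is annihilated by $Z$ and $H$.
Restricting to its orthogonal complement preserves \eqref{eq:cayley} and $ZZ^T$, and makes the spectral radius of $F$ less than one.
The limit of $ZZ^T$ therefore lies in $\cP_k$. \qed

\section{Proof of Theorem~\ref{thm:sector}}\label{ap:sector}
Throughout, $A$ is $\theta$-sectorial with $\theta<\pi/2$.
We bound the gain from adding one step (Lemma~\ref{lem:add}) and the cost of removing one step (Lemma~\ref{lem:remove}), and then combine the two by induction.

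\subsection{Imaginary powers}
Let $\Lambda=\log(-A)$ be the principal logarithm, which is real, and let $U(\omega)=e^{\ii\omega\Lambda}$.
We need the following bound, which goes back to Kato \cite{Kato}:
\begin{equation}\label{eq:kato}
	\|U(\omega)\|_2\le e^{\theta|\omega|},\qquad\omega\in\R.
\end{equation}
To prove it, write $\im M=(M-M^*)/(2\ii)$ and take $M=-e^{\ii\theta}A$.
Then $\im M\ge0$ and $\log M=\Lambda+\ii\theta I$.
From
\begin{equation}\label{eq:log}
	\log M=\int_0^\infty\big((1+\tau)^{-1}I-(M+\tau I)^{-1}\big)\,d\tau
\end{equation}
we obtain $\im\log M=\int_0^\infty(M+\tau I)^{-*}(\im M)(M+\tau I)^{-1}d\tau\ge0$.
Thus $\im\Lambda\ge-\theta I$, and complex conjugation gives $\im\Lambda\le\theta I$.
Differentiating $\|U(\omega)x\|^2$ yields \eqref{eq:kato}.
The same proof applies, with $\theta=\pi/2$, to every stable dissipative matrix.

For a real matrix $W$ with $n$ rows, define
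\begin{equation}\label{eq:G}
	\cG(W):=\int_\R\frac{U(\omega)WW^TU(\omega)^*}{\cosh(\pi\omega)}\,d\omega
	=2\int_0^\infty e^{At}(-A)^{1/2}WW^T(-A^T)^{1/2}e^{A^Tt}dt.
\end{equation}
The equality is Plancherel's theorem for the Mellin transform, since
\[
	\int_0^\infty(-tA)^{1/2}e^{At}\,t^{-\ii\omega}\frac{dt}{t}=\Gamma(\tfrac12-\ii\omega)U(\omega),\qquad|\Gamma(\tfrac12-\ii\omega)|^2=\pi\sech(\pi\omega).
\]
The two expressions in \eqref{eq:G}, together with \eqref{eq:kato}, show that
\begin{equation}\label{eq:Gprop}
	\cG(W)\in\cC,\qquad\trace\cG(W)\le\kappa\|W\|_F^2.
\end{equation}

\subsection{Adding one step}
The next lemma is a quantitative matrix version of Le Merdy's theorem on the Weiss conjecture for analytic semigroups \cite{LeMerdy}.

\begin{lemma}\label{lem:add}
For every $\Ph\in\cP_q$ there is a vector $z$ with $\Ph+zz^T\in\cP_{q+1}$ and $\|z\|^2\ge\|P-\Ph\|_2/(2\kappa)$.
\end{lemma}
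\begin{proof}
Let $X=P-\Ph$ and $d=\max_{\tau>0}2\tau\|(\tau I-A)^{-1}\Bs\|_2^2$.
The maximum exists because the function tends to zero at $0$ and $\infty$.
By Lemma~\ref{lem:basic}(iii), it suffices to show $\|X\|_2\le2\kappa d$.

Put $W=(-A)^{-1/2}\Bs$, so that $X=\frac12\cG(W)$.
For $\xi=\log\tau$,
\begin{equation}\label{eq:local}
	\big\|\sech\big(\tfrac12(\Lambda-\xi I)\big)W\big\|_2^2=4\tau\|(\tau I-A)^{-1}\Bs\|_2^2\le2d.
\end{equation}
The functions $g_1(x)=\sech x$ and $g_2(x)=\cosh(x/2)\sech x$ have the Fourier transforms
\[
	\hat g_1(\omega)=\frac{\pi}{\cosh(\pi\omega/2)},\qquad\hat g_2(\omega)=\frac{\sqrt2\,\pi\cosh(\pi\omega/2)}{\cosh(\pi\omega)}.
\]
Since $\cosh^2(x/2)\le\cosh x$, we have $\hat g_1^2\ge\pi^2\sech(\pi\omega)$ and $\hat g_2^2\le2\pi^2\sech(\pi\omega)$.
Fourier inversion is valid in the strip $|\im x|<\pi/2$, which contains the spectrum of $\Lambda$.
Hence $g_j(\Lambda-\xi I)=\frac1{2\pi}\int\hat g_j(\omega)e^{-\ii\omega\xi}U(\omega)\,d\omega$.

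For a real unit vector $y$, Plancherel's theorem and \eqref{eq:local} now give
\begin{align*}
	\pi\,y^TXy&\le\frac1{2\pi}\int_\R\hat g_1^2\,\|y^TU(\omega)W\|^2d\omega=\int_\R\|y^Tg_1(\Lambda-\xi I)W\|^2d\xi\\
	&\le2d\int_\R\|y^Tg_2(\Lambda-\xi I)\|^2d\xi=\frac{d}{\pi}\int_\R\hat g_2^2\,\|y^TU(\omega)\|^2d\omega\le2\pi\kappa d.\qedhere
\end{align*}
\end{proof}

\subsection{Removing one step}
We look for a short vector $v=Zf$, with $\|f\|=1$, such that $vv^T$ is dominated by an element of $\cC$ of small trace.
This requires $v$ to be concentrated in a window of the logarithmic spectrum of $A$.
We find it by averaging over translates of a window, in the spirit of the IMS localization method \cite{CFKS}.

\begin{lemma}\label{lem:remove}
Let $q\ge1$, $\lambda:=\lambda_q>0$ and $K\ge1100$.
If $\Ph\in\cP_q$ satisfies $\|P-\Ph\|_2\le K\lambda$, then there is a $\Ph'\in\cP_{q-1}$ with
\[
	\trace(P-\Ph')\le\trace(P-\Ph)+16.5\,\kappa\sqrt K\,\lambda.
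\]
\end{lemma}
\begin{proof}
We may assume that $\Ph=ZZ^T$ comes from a triple of order exactly $q$, since otherwise $\Ph'=\Ph$ will do.
Set
\[
	X=P-\Ph,\qquad\eta=\pi\sqrt{K\lambda},\qquad h=\frac{\sqrt{3\lambda}}{\eta},\qquad a=\frac{2\eta}{\sqrt\lambda}=2\pi\sqrt K.
\]
Note that $e^{2\pi h}=e^{2\sqrt{3/K}}\le1.12$.
Let $\Lambda_q=\log(-A_q)$ and $U_q(\omega)=e^{\ii\omega\Lambda_q}$.
The matrix $A_q$ is stable with $A_q+A_q^T=-L^TL$.
By \eqref{eq:kato}, both $U_q(\omega)$ and its inverse $U_q(-\omega)$ have norm at most $e^{\pi|\omega|/2}$.

\emph{Step 1: a commutator bound.}
From \eqref{eq:log} and $AZ-ZA_q=\Bs L$ we obtain
\[
	Y:=\Lambda Z-Z\Lambda_q=-\int_0^\infty(\tau I-A)^{-1}\Bs L(\tau I-A_q)^{-1}d\tau.
\]
By Hilbert's integral inequality \cite{HLP}, the Laplace transform has norm $\sqrt\pi$ on $L^2(0,\infty)$.
For real vectors $y$ and $f$, apply it to $\Bs^Te^{A^Tt}y$ and $Le^{A_qt}f$, whose squared $L^2$ norms are $y^TXy$ and $\|f\|^2$.
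The Cauchy--Schwarz inequality gives $|y^TYf|\le\pi(y^TXy)^{1/2}\|f\|$.
Hence $\|Y\|_2\le\eta$.

Since $ZZ^T\le P$, the smallest eigenvalue of $Z^TZ$ is at most $\lambda$.
Choose a real unit vector $f_0$ with $\|Zf_0\|\le\sqrt\lambda$, and put $u(\omega)=ZU_q(\omega)f_0$.
Then $u'=\ii\Lambda u-\ii YU_q(\omega)f_0$, and variation of constants yields
\begin{equation}\label{eq:u}
	\|u(\omega)\|\le e^{\pi|\omega|/2}\big(\sqrt\lambda+\eta|\omega|\big).
\end{equation}

\emph{Step 2: localization.}
Let $\chi(\omega)=\max\{h-|\omega|,0\}$. In $L^2(\R)$,
\[
	\|\omega\chi\|=\frac{h}{\sqrt{10}}\|\chi\|,\qquad\|\chi'\|=\frac{\sqrt3}{h}\|\chi\|,\qquad\|\omega\chi'\|=\|\chi\|.
\]
For $\xi\in\R$, define
\[
	f_\xi=\int_\R\chi(\omega)e^{-\ii\omega\xi}U_q(\omega)f_0\,d\omega.
\]
This vector is real because $\chi$ is even. Integration by parts gives
\[
	(\Lambda_q-\xi I)f_\xi=\ii\int_\R\chi'(\omega)e^{-\ii\omega\xi}U_q(\omega)f_0\,d\omega.
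\]
For a family of vectors $w_\xi$, write $\av{w_\xi}^2=\frac1{2\pi}\int_\R\|w_\xi\|^2d\xi$.
Plancherel's theorem gives $\av{f_\xi}\ge e^{-\pi h/2}\|\chi\|$ and, with \eqref{eq:u},
\begin{align*}
	\av{Zf_\xi}=\|\chi u\|&\le e^{\pi h/2}\Big(\sqrt\lambda+\frac{\eta h}{\sqrt{10}}\Big)\|\chi\|\le1.55\,e^{\pi h}\sqrt\lambda\,\av{f_\xi},\\
	\av{Z(\Lambda_q-\xi I)f_\xi}=\|\chi'u\|&\le e^{\pi h/2}\Big(\frac{\sqrt{3\lambda}}{h}+\eta\Big)\|\chi\|\le2\,e^{\pi h}\eta\,\av{f_\xi}.
\end{align*}
As $(\Lambda-\xi I)Z=Z(\Lambda_q-\xi I)+Y$, it follows that $\av{(\Lambda-\xi I)Zf_\xi}\le3e^{\pi h}\eta\av{f_\xi}$.
Altogether,
\[
	a^2\av{Zf_\xi}^2+\av{(\Lambda-\xi I)Zf_\xi}^2\le(4\cdot1.55^2+9)\,e^{2\pi h}\eta^2\av{f_\xi}^2\le20.9\,\eta^2\av{f_\xi}^2.
\]
The corresponding inequality between the integrands must hold for some $\xi$ with $f_\xi\ne0$.
Fix this $\xi$, and put $f=f_\xi/\|f_\xi\|$ and $v=Zf$.
The real matrix $W=[\,av,\ (\Lambda-\xi I)v\,]$ then satisfies
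\begin{equation}\label{eq:W}
	\|W\|_F^2\le20.9\,\eta^2.
\end{equation}

\emph{Step 3: dominating $vv^T$ within $\cC$.}
For $y\in\R^n$, let $\varphi(\omega)=e^{-\ii\omega\xi}y^TU(\omega)v$.
Then $\varphi(0)=y^Tv$ and $a^2|\varphi|^2+|\varphi'|^2=\|y^TU(\omega)W\|^2$.
Since $a>\pi/2$, integration by parts gives
\[
	\varphi(0)=\frac12\int_\R e^{-a|\omega|}\big(a\varphi(\omega)-\operatorname{sign}(\omega)\varphi'(\omega)\big)\,d\omega.
\]
We apply the Cauchy--Schwarz inequality with the weight $\cosh(\pi\omega)$ and use $|a\varphi\pm\varphi'|^2\le2(a^2|\varphi|^2+|\varphi'|^2)$.
This yields $(y^Tv)^2\le\beta\,y^T\cG(W)y$, where
\[
	\beta=\int_0^\infty e^{-2a\omega}\cosh(\pi\omega)\,d\omega=\frac{2a}{4a^2-\pi^2}\le\frac{1.001}{2a}.
\]
Thus $X':=\beta\,\cG(W)$ satisfies $X'\ge vv^T$.
By \eqref{eq:Gprop} and \eqref{eq:W}, $X'\in\cC$ and
\[
	\trace X'\le\frac{1.001\cdot20.9}{4}\,\kappa\,\eta\sqrt\lambda\le16.5\,\kappa\sqrt K\,\lambda.
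\]

\emph{Step 4: conclusion.}
We have $X+X'\in\cC$ and
\[
	P-(X+X')=ZZ^T-X'\le Z(I-ff^T)Z^T.
\]
The right-hand side has rank at most $q-1$, so the left-hand side has at most $q-1$ positive eigenvalues.
Theorem~\ref{thm:dom} provides a $\Ph'\in\cP_{q-1}$ with $P-\Ph'\le X+X'$.
\end{proof}

\subsection{Completion of the proof}
Let $\cJ_k=\min_{\Ph\in\cP_k}\trace(P-\Ph)$ and $\Delta_k=\cJ_k-\cJ_{k+1}\ge0$.
We claim that
\begin{equation}\label{eq:Delta}
	\Delta_k\le550\,\kappa^3\lambda_{k+1}\qquad\text{for all }k\ge0.
\end{equation}
If $\lambda_{k+1}=0$, then Theorem~\ref{thm:dom} with $X=0$ gives $\cJ_k=0$, and \eqref{eq:Delta} holds.
This covers all $k\ge n$, so we can use downward induction.

Let $\lambda_{k+1}>0$, assume \eqref{eq:Delta} for $k+1$, and let $\Ph\in\cP_{k+1}$ attain $\cJ_{k+1}$.
One more step can lower the trace error by at most $\Delta_{k+1}$.
Lemma~\ref{lem:add} therefore gives
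\[
	\|P-\Ph\|_2\le2\kappa\Delta_{k+1}\le1100\,\kappa^4\lambda_{k+2}\le1100\,\kappa^4\lambda_{k+1}.
\]
Lemma~\ref{lem:remove}, with $q=k+1$ and $K=1100\kappa^4$, now yields
\[
	\Delta_k\le16.5\sqrt{1100}\,\kappa^3\lambda_{k+1}\le550\,\kappa^3\lambda_{k+1}.
\]
This proves \eqref{eq:Delta}, and summation proves \eqref{eq:trace}.

Finally, let $\Ph\in\cP_k$ attain $\cJ_k$, and put $X=P-\Ph$.
Starting from $\Ph$, apply Lemma~\ref{lem:add} $r$ times.
After $j-1$ of these steps, the error differs from $X$ by a matrix of rank at most $j-1$, so its spectral norm is at least $\lambda_j(X)$.
The $j$th step thus lowers the trace by at least $\lambda_j(X)/(2\kappa)$.
With \eqref{eq:Delta}, we obtain for every $r\ge1$
\[
	\sum_{j=1}^r\lambda_j(X)\le2\kappa\,(\cJ_k-\cJ_{k+r})\le1100\,\kappa^4\sum_{j=1}^r\lambda_{k+j}.
\]
By Ky Fan's dominance theorem \cite{Bhatia}, such inequalities between partial sums of singular values imply the same inequality in every unitarily invariant norm.
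This proves \eqref{eq:ui}. \qed

\end{document}
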